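# Stable Snake Dissipative Solitons in the Complex Cubic-Quintic Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snaking solitons of the complex cubic-quintic Ginzburg-Landau equation (CCQGLE) are pulses whose position moves back and forth. Their stability has been inferred from simulations and trial-function models. We prove that stable snaking occurs in the full partial differential equation: for an open set of coefficients, every solution starting in an open set of initial data snakes forever. The pulse consists of a core and a low, wide pedestal that swing in opposite directions. The waveform, amplitude and period are obtained in closed form, with error bounds. The proof reduces the CCQGLE to (a) a cubic equation with a point defect and (b) a system of two averaged ordinary differential equations.

## I. INTRODUCTION

The CCQGLE models pattern formation in fluids, lasers and other systems with gain and loss [1]. Simulations show localized solutions that pulsate, creep or snake [2–4]. A snake keeps changing its position although the medium is homogeneous and unforced.

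Mancas and Khanal [4], in line with [5], inserted a Gaussian trial function into a variational formulation and obtained three ODEs. They identified snakes with limit cycles of these ODEs, and found qualitative agreement with the PDE for a short time. Moment models play the same role for creeping solitons [6]. These reductions have no error bounds, so they cannot establish stability.

Rigorous work has treated stationary pulses near the Schrödinger limit [7, 8], the essential spectrum about a time-periodic pulse assumed to exist [9], and chaotic multi-pulse states when the phase symmetry is broken [10]. We know of no earlier proof that snaking is stable in the CCQGLE. This paper gives one.

First, we tune a stationary pulse, the *core*, so that it nearly has a resonance at the edge of its continuous spectrum. Such edge bifurcations were analyzed in [8, 11]. A small, wide field then sees the core as an attractive, lossy point defect. This is a nonlinear analogue of the point-interaction limit in quantum mechanics [12].

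Next, we show that a soliton of this field, the *pedestal*, swings across the defect indefinitely. The conservative oscillation in a delta potential is known [13, 14], and sustained shuttle motion has been studied in externally structured media [15]. Here the core supplies the defect, and the balance of gain and loss selects a stable amplitude of swing.

Section II states the theorem and constructs the core. Section III reduces the PDE to an envelope equation, which Section IV analyzes. Section V proves the theorem and describes the effects of the parameters. Section VI concludes.

## II. DESCRIPTION OF THE CCQGLE AND ITS SNAKES

In the notation of [4], the equation on the real line is
$$\partial_tA=\epsilon A+(b_1+ic_1)\partial_x^2A-(b_3-ic_3)|A|^2A-(b_5-ic_5)|A|^4A .$$
We scale to $c_1=1$, $c_3=2$, and write $(b_1,\epsilon,b_3,b_5,c_5)=\delta(1,\sigma,-\beta,\mu,\nu)$ and $d=i+\delta$. Then
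$$A_t=dA_{xx}+\delta\sigma A+(2i+\delta\beta)|A|^2A-\delta(\mu-i\nu)|A|^4A. \tag{2.1}$$
Let $Q=\operatorname{sech}x$, $\rho=Q^2$ and $T=\tanh x$. Fix $\kappa>0$ and $0<s_*<1/7$, and put
$$\Gamma=\frac{16}{3(1+3s_*)},\qquad \gamma=\frac{4(1-7s_*)}{15(1+3s_*)}>0. \tag{2.2}$$

**Theorem 1.** *Let $\delta>0$ be small and $0<h<h_0(\delta)$. There is an open set of coefficients in $\mathbb R^7$, containing a point with*
$$c_1=1,\quad c_3=2,\quad b_1=\delta,\quad \epsilon=-\gamma\delta h^2,\quad b_3=-\tfrac9{10}\delta+O(\delta^2),\quad b_5=\tfrac12\delta+O(\delta^2),\quad c_5=O(\delta^2),$$
*for each of which there is a nonempty open set $\mathcal U\subset H^1(\mathbb R)$ with the following property. Every solution starting in $\mathcal U$ is global and has the form*
$$A(x,t)=e^{i\Theta(t)}(\Phi+r)(x-x_0(t),t),\qquad \|r\|_\infty\le C_\delta h,$$
*where $\Phi=Q+O(\delta)$ is a fixed even profile. There is a continuous angle $\varphi(t)$ such that, with*
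$$Y(t)=\operatorname{arcsinh}\Big(\sqrt{s_*^{-2}-1}\,\sin\varphi(t)\Big),\qquad \Omega=2s_*h^2\sqrt{\kappa\delta},$$
*the following hold for all large $t$ and $t\le t'\le t+2\pi/\Omega$.*

1. *The angle advances steadily: $\varphi(t')-\varphi(t)=\Omega(t'-t)+O(\delta^{1/3})$.*
2. *The pedestal swings: $\min_\alpha\|r-he^{i\alpha}Q(hx-Y(t))\|_2=O(\delta^{1/3}h^{1/2})$.*
3. *The core swings in the opposite direction:*
$$x_0(t')-x_0(t)=-\tfrac{24}5h\big[\tanh Y(t')-\tanh Y(t)+O(\delta^{1/3})\big].$$
4. *If $\int|x||A(x,0)|^2dx<\infty$, the center of mass satisfies*
$$\frac{\int x|A|^2dx}{\int|A|^2dx}=x_0(t)+Y(t)+O(\delta^{1/3}).$$

*The constants in the $O$-terms depend only on $s_*$ and $\kappa$.*

The center of mass therefore swings with amplitude $\operatorname{arcsech}s_*$ to leading order. This can be any number above $\operatorname{arcsech}(1/7)\approx2.63$, in units of the core width. Stability means that statements 1–4 hold for all data in an open set, with no upper limit on time.

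### A. The Schrödinger Limit

Set $M=1-\partial^2$, $D=\partial+T$, $L_-=M-2\rho$ and $L_+=M-6\rho$. At $\delta=0$, the linearization about $e^{it}Q$ is $\mathcal L_0(u+iv)=L_-v-iL_+u$. We use the identities of [16], also used in [17]:
$$D^*D=L_-,\qquad DD^*=M,\qquad DL_+D^*=D^*MD .$$
They imply $D^2L_+L_-=M^2D^2$ and $D^2L_+D^{*2}=M^3$. Define
$$W(u+iv)=M^{-2}D^2L_+u+iM^{-1}D^2v,\qquad W^\sharp(u+iv)=D^{*2}M^{-1}u+iL_+D^{*2}M^{-2}v.$$
Call an operator *localized* if it is a finite sum of products of multiplications and convolutions with exponentially decaying measures, each product containing an exponentially decaying multiplier. Such an operator maps $L^\infty$ to $L^1$.

**Lemma 2.**

(a) *$WW^\sharp=I$ and $W\mathcal L_0=i(\partial^2-1)W$.*

(b) *Among polynomially bounded functions, $\ker W=\operatorname{span}_{\mathbb R}\{iQ,ixQ,Q',Q+xQ'\}$. On the symplectic complement of this space, $W^\sharp W=I$.*

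(c) *$W$ and $W^\sharp$ are bounded on every $L^p$ and on finite measures. The operators $[W,\partial]$, $[W,\partial^2]$, $[W,i]$, $[W,i]\partial$ and $W^\sharp-W^*$ are localized.*

*Proof.* Part (a) follows from the identities.

For (b), $\ker D^2=\operatorname{span}\{Q,xQ\}$. The equation $L_+u=xQ$ has no polynomially bounded solution, since $\int xQQ'\ne0$. This gives the kernel. The range of $W^\sharp$ is symplectically orthogonal to the kernel, which gives the second claim.

For (c), move all derivatives in $W$ to the left. Then $W+I$ is a sum of terms $f\mapsto k*(cf)$, with $k$ bounded and exponentially decaying and $c$ a polynomial in $T$. The operator $W^\sharp$ has the transposed structure. Commuting with $\partial$ differentiates $c$. The remaining assertions follow because $D^2L_+-MD^2$ has decaying coefficients. ∎

For spectral questions we extend real-linear operators to pairs $(u_1,u_2)$, standing for $(r,\bar r)$. The equation $(\mathcal L_0+i)u=0$ has the solutions
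$$(T^2,-\rho),\qquad (xT^2-2T,\,-x\rho). \tag{2.3}$$
Applying $W$ shows that these span all its polynomially bounded solutions.

### B. The Core and Its Edge Resonance

We seek a solution $e^{it}\Phi(x)$ of (2.1), with $\Phi$ even and $\Phi\cosh(x/2)\in H^2$. At $\delta=0$, the linearized problem has kernel $iQ$ and cokernel $Q$. Since $\int Q^4\ne0$, the implicit function theorem gives $\Phi$ and $\delta\beta$ as smooth functions of $(\delta,\sigma,\mu,\nu)$ near $(0,0,\frac12,0)$, once the phase is fixed.

We use $\int\rho^n=2,\frac43,\frac{16}{15},\frac{32}{35}$ for $n=1,\dots,4$. The mass balance and the identity $L_+(Q^3-2Q)=6Q^5$ give
$$\beta=\tfrac12+\tfrac45\mu-\tfrac32\sigma+O(\delta),\qquad \operatorname{Re}\Phi=Q+\tfrac{\delta\nu}6(Q^3-2Q)+O(\delta^2),\qquad \operatorname{Im}\Phi=O(\delta). \tag{2.4}$$
The linearization about the core is
$$\mathcal L=\operatorname{diag}(d\partial^2-i,\ \bar d\partial^2+i)+\delta\sigma+V,\qquad |V|\lesssim e^{-|x|}.$$

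We write the resolvent equation $(\lambda-\mathcal L)u=f$ in Birman-Schwinger form (compare [18]), as $u=g+GVu$ with $g=Gf$. Here $G$ is the free resolvent. Near the edge, put $\lambda=-i+\delta\sigma+dk^2$. The first entry of $G$ has kernel $e^{-k|x|}/(2dk)$. The second decays at a rate near $\sqrt2$ and is analytic in $k^2$.

Let $e_1=(1,0)$ and $G^\flat f=Gf-(2dk)^{-1}e_1\int f_1$. Let $X$ be the space of continuous functions with norm $\sup e^{-|x|/4}|u|$. Then $G^\flat V$ is compact on $X$ and analytic in small $k$.

At $\delta=k=0$, a fixed point of $G^\flat V$ is a combination of the functions (2.3). Its first component is $-(2d)^{-1}|x|*(Vu)_1$. Hence its even part has no constant term at infinity, and its odd part is bounded. Both coefficients must vanish, so $I-G^\flat V$ is invertible for small $\delta$ and $k$. Define
$$\psi_k=(I-G^\flat V)^{-1}e_1,\qquad \ell(g)=\int\big(V(I-G^\flat V)^{-1}g\big)_1,\qquad m(k)=\ell(e_1).$$
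The resolvent equation is solved by
$$u=(I-G^\flat V)^{-1}g+\frac{\ell(g)}{2dk-m(k)}\,\psi_k,\qquad \frac1{2dk}\int(Vu)_1=\frac{\ell(g)}{2dk-m(k)}. \tag{2.5}$$
At $k=0$, write $m_0=m(0)$, $\psi^e=\psi_0$ and $\psi^o=(I-G^\flat V)^{-1}(xe_1)$. For $\delta=0$, $\psi^e$ and $\psi^o$ are the functions (2.3).

**Lemma 3.** *We have $m(k)=m_0+O(|m_0k|+|k|^2)$ and*
$$m_0/\delta=\tfrac13(4\mu-2)+2\sigma+\tfrac49i\nu+O(\delta). \tag{2.6}$$
*Hence, for small $\delta$ and $h$, one can choose $\mu=\frac12+O(\delta+h)$ and $\nu=O(\delta+h)$ so that*
$$\sigma=-\gamma h^2,\qquad m_0=\delta h(2i\kappa-\Gamma). \tag{2.7}$$
*For $h=0$ and small $\delta>0$, the spectrum of $\mathcal L$ lies in $\operatorname{Re}\lambda<0$, apart from $\pm i$ and a semisimple double eigenvalue $0$.*

*Proof.* At $k=0$, $\partial_kG^\flat$ has kernel $\operatorname{diag}((x-x')^2/4d,\,0)$. Since $V\psi^e$ is even, $\partial_kG^\flat V\psi^e=(m_0x^2+\text{const})e_1/4d$. Applying $\ell$ gives $m'(0)=O(m_0)$.

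Next, $(\mathcal L+i-\delta\sigma)\psi^e=0$ and $(\psi_1^e)'\to\mp m_0/2d$ as $x\to\pm\infty$. Pairing with the left null vector $(T^2,\rho)$ of $\mathcal L_0+i$ gives
$$m_0=\int(T^2,\rho)\cdot(\mathcal L-\delta\sigma-\mathcal L_0)(T^2,-\rho)+O(\delta^2).$$
Diffusion contributes zero. The real off-diagonal terms, including those from $\operatorname{Im}\Phi$, cancel. By (2.4), the rest is $\delta$ times
$$\int(2\beta\rho-3\mu\rho^2)(1-2\rho)+\frac{i\nu}2\int\Big[(7\rho^2-4\rho)(1-2\rho)^2+\frac{5\rho^2-4\rho}3\Big]=-\tfrac43\beta+\tfrac{12}5\mu+\tfrac49i\nu .$$
This proves (2.6). The implicit function theorem gives (2.7).

Now let $h=0$. The essential spectrum consists of the rays $-i-d\,\mathbb R_+$ and $i-\bar d\,\mathbb R_+$. Since $m(k)=O(k^2)$, formula (2.5) excludes other spectrum in discs about $\pm i$ whose radius is independent of $\delta$.

Near $0$, each parity has two eigenvalues, and one of them is $0$ by symmetry. The other equals the trace of $\mathcal L$ on the corresponding spectral subspace:
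$$2\delta\,\frac{\int[(2\beta\rho-3\mu\rho^2)uv-u'v']}{\int uv}+O(\delta^2).$$
Here $(u,v)=(Q+xQ',Q)$ or $(Q',xQ)$. The leading values are $-\frac{16}{15}\delta$ and $-\frac43\delta$.

Finally, suppose that as $\delta\to0$ there are eigenvalues with $\operatorname{Re}\lambda\ge0$ staying away from $0$ and $\pm i$. They are bounded, because the kernel of $G$ is $O(|\lambda|^{-1/2})$. By Arzelà-Ascoli, their eigenfunctions yield a nonzero bounded solution of $u=GVu$ at $\delta=0$.

Each component of $Wu$ then solves a constant-coefficient equation and is decaying or outgoing at both ends. Thus $Wu=0$. Since $\mathcal L_0$ is nilpotent on $\ker W$, we get $\lambda=0$, a contradiction. ∎

From now on (2.7) is assumed.

## III. REDUCTION OF THE PDE

In this section $\delta$ is fixed and $h\to0$. Times satisfy $t\le\tau_1h^{-2}$ for a fixed $\tau_1$. Constants may depend on $\delta$ and $\tau_1$.

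### A. The Linear Initial Value Problem

Let $\Pi$ be the spectral projection that removes $i\Phi$ and $\Phi'$. With $\delta_D$ the Dirac mass at the origin, set
$$S(t)=e^{t\mathcal L}\Pi,\qquad \mathcal A=d\partial^2-i+\delta\sigma+m_0\delta_D .$$
A derivative at the origin will always mean the average of the one-sided derivatives. Put
$$E^ef=\psi^e_1f(0)+\overline{\psi^e_2f(0)},\qquad E^of=\psi^o_1f'(0)+\overline{\psi^o_2f'(0)} .$$

**Lemma 4.** *For $1\le p\le q\le\infty$, the following estimates hold.*

(a) *$\|S(t)f\|_q\lesssim t^{-(1/p-1/q)/2}\|f\|_p$. Also,*
$$\|S(t)f'\|_\infty\lesssim t^{-1/2}\|f\|_\infty,\qquad \|S(t)f'\|_2\lesssim t^{-1/2}\|f\|_2+t^{-1/4}\|f\|_\infty .$$

(b) *$S(t+\pi)+S(t)$ satisfies the first bound in (a) with an extra factor $(1+t)^{-1}$.*

(c) *$\|(S(t)f)_{\rm odd}\|_X\lesssim(1+t)^{-1/2}t^{-1/(2p)}\|f\|_p$.*

(d) *For $\|f\|_2\le1$,*
$$\|S(t)f-e^{t\mathcal A}f\|_2\lesssim(1+t)^{-1/4},\qquad \|S(t)f-E^ee^{t\mathcal A}f\|_X\lesssim t^{-1/2},$$
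$$\|(S(t)f)_{\rm odd}-E^oe^{t\mathcal A}f\|_X\lesssim t^{-3/4}(1+t)^{-1/4}.$$

*Proof.* For bounded $t$, these are parabolic smoothing estimates. For large $t$, write $S(t)$ as a contour integral of the resolvent.

By Lemma 3, the contour can pass to the left of $0$ and lie in $\operatorname{Re}\lambda\le-c$, except near $\pm i$. Near $-i$ it consists of an arc $|\lambda+i|=K/t$ and two short rays $\arg(\lambda+i)=\pm(\pi/2+\delta/4)$. The piece near $i$ is its conjugate. The remote part contributes $O(e^{-ct})$.

On the piece near $-i$, for large $K$, we have $\operatorname{Re}k\ge c|k|$ and $|2dk-m(k)|\ge|k|\gtrsim h$. A resolvent bound $|k|^{\alpha-2}$ there integrates to $t^{-\alpha/2}$.

Let $\Lambda=|k|^{1/p-2}\|f\|_p$. Young's inequality gives
$$\|g\|_q\lesssim|k|^{-1/q}\Lambda,\qquad \|g_1'\|_\infty+\|g_2\|_\infty\lesssim|k|\Lambda .$$
Therefore $\ell(g)=m(k)g_1(0)+O(|k|\Lambda)$. By (2.5), $\|u\|_X\lesssim\Lambda$ and $\|u_{\rm odd}\|_X\lesssim|k|\Lambda$.

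In $u=g+GVu$, expand $e^{-k|x-x'|}$ to first order in $x'$ for $|x'|<|x|$. The first moment of $Vu$ involves only $u_{\rm odd}$. We obtain
$$u=g+\frac{\ell(g)\,e^{-k|x|}}{2dk-m(k)}e_1+O\big(|k|\Lambda e^{-c|k||x|}+\Lambda e^{-|x|/4}\big). \tag{3.1}$$
This proves the first bound in (a), and (c). For the source $f'$, the same argument applies with $\Lambda=\|f\|_\infty/|k|$ and $\|g\|_2\lesssim\|f\|_2/|k|$. Part (b) follows from $1+e^{\pi\lambda}=O(|k|^2)$.

For $p=2$, we have $\|g_1''\|_2+\|g_2\|_2+\|g_2\|_\infty\lesssim\|f\|_2$. Thus
$$g=(g_1(0)+xg_1'(0))e_1+O(|k|^{3/2}\Lambda)\quad\text{in }X.$$
Since $\ell$ vanishes on odd functions, $\ell(g)=m_0g_1(0)+O(|k|^{3/2}\Lambda)$.

The resolvent of $\mathcal A$ applied to $f_1$ is $u^{\mathcal A}=g_1+m_0g_1(0)e^{-k|x|}/(2dk-m_0)$. Equations (2.5) and (3.1) now give
$$\|u-u^{\mathcal A}e_1\|_2\lesssim\Lambda,\qquad \|u-u^{\mathcal A}(0)\psi^e\|_X\lesssim|k|^{1/2}\Lambda,\qquad \|u_{\rm odd}-(u^{\mathcal A})'(0)\psi^o\|_X\lesssim|k|^{3/2}\Lambda .$$
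Integration proves (d). ∎

### B. The Nonlinear Initial Value Problem

In the variables $\tau=h^2t$ and $y=hx$, the *envelope equation* is
$$w_\tau=dw_{yy}-\delta\gamma w+(2i+\delta\beta)|w|^2w+\delta(2i\kappa-\Gamma)\delta_D\,w. \tag{3.2}$$
Write $\mathcal J(\tau)=\overline{w(\tau,0)}\,w_y(\tau,0)$.

**Proposition 5.** *Let $K_0$ be large and $h$ small. Suppose $A(\cdot,0)=\Phi+r_0$, with $\Pi r_0=r_0$ and $\|r_0\|_\infty\le K_0h$. Let $w$ solve (3.2) with $w(0,y)=h^{-1}r_0(y/h)$, and suppose $\|w\|_2\le2$ on $[0,\tau_1]$. Then*
$$A=e^{i(t+\vartheta(t))}(\Phi+r)(x-x_0(t),t),\qquad \Pi r=r,\qquad \|r\|_\infty\lesssim h,$$
*and $\|r\|_\infty<K_0h$ for $t\ge h^{-2}$. With $\tilde w=he^{-i(t+\vartheta)}w(h^2t,hx)$,*
$$\|r-\tilde w\|_2\lesssim h^{1/2}(1+t)^{-1/4}. \tag{3.3}$$
*There is a complex constant $c_\delta$ such that, for $1\le\tau'\le\tau''\le\tau_1$,*
$$x_0(\tau''/h^2)-x_0(\tau'/h^2)=h\int_{\tau'}^{\tau''}\operatorname{Re}(c_\delta\mathcal J)\,d\tau+o(h). \tag{3.4}$$
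*All estimates are uniform in $r_0$.*

*Proof.* The condition $\Pi r=r$ determines $\vartheta$ and $x_0$. It gives $|\dot\vartheta|+|\dot x_0|\lesssim\|r\|_\infty^2$ and
$$r_t=\mathcal Lr+\Pi\big[N_2(r)+(2i+\delta\beta)|r|^2r+N_3(r)-i\dot\vartheta r+\dot x_0r_x\big].$$
Here $N_2$ is quadratic, with coefficients $O(e^{-|x|/2})$. The term $N_3$ consists of higher powers with such coefficients and a multiple of $|r|^4r$. We argue by continuity, assuming $\|r\|_\infty\le Kh$ and $\|r\|_2\le Kh^{1/2}$.

*The quadratic term.* Duhamel's formula and Lemma 4(a,b) give
$$\|r(t+\pi)+r(t)\|_\infty\lesssim h(1+t)^{-1}+h^2 .$$
Average the Duhamel integral of $N_2$ with its shift by $\pi$. Since $N_2(-r)=N_2(r)$, Lemma 4(b) yields
$$\Big\|\int_0^tS(t-t')N_2\,dt'\Big\|_q\lesssim h^2+\int_0^t(t-t')^{-\frac12+\frac1{2q}}\Big(\frac{h^2}{1+t'}+h^3\Big)dt'. \tag{3.5}$$
This is $O(h^{3/2})$ for $q=2$ and $O(h^2)$ for $q=\infty$.

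*The $L^2$ bound.* The function $\tilde w$ satisfies
$$\tilde w_t=\mathcal A\tilde w+(2i+\delta\beta)|\tilde w|^2\tilde w-i\dot\vartheta\tilde w.$$
Parabolic smoothing gives $\|\tilde w\|_\infty\lesssim h$. Subtract the two Duhamel formulas and put $\Delta=h^{-1/2}\|r-\tilde w\|_2$. By Lemma 4(a), the terms $N_3$ and $\dot x_0r_x$ contribute $O(h)$ to $\Delta$. Lemma 4(d) and (3.5) then give
$$\Delta(t)\le C(1+t)^{-1/4}+C_Kh^{1/2}+C_Kh^2\int_0^t\Delta ,$$
with $C$ independent of $K$. Gronwall's inequality proves (3.3). For small $h$ it also gives $\|r\|_2\le C'h^{1/2}$, with $C'$ independent of $K$.

*The $L^\infty$ bound.* Let $t_1=cK^{-2}h^{-2}$. Over a time at most $t_1$, the nonlinear terms contribute at most $C(c^{1/2}+c)K+o(1)$ to $\|r\|_\infty/h$.

For $t\le t_1$, the linear term contributes at most $CK_0$. For $t\ge t_1$, restart at $t-t_1$ and use the $L^2\to L^\infty$ bound. The linear term then contributes at most $CC'c^{-1/4}K^{1/2}$.

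Choose $K=4CK_0$, with $c$ small and then $K_0$ large. This closes the continuity argument and gives $\|r\|_\infty<K_0h$ for $t\ge t_1$.

*The position.* Lemma 4(a,c) gives
$$\|r_{\rm odd}\|_X\lesssim h(1+t)^{-1/2}+h^2|\log h| .$$
The velocity is obtained by pairing with the odd adjoint eigenfunction $\chi$, normalized by $\langle\chi,\Phi'\rangle=1$. Hence $|\dot x_0|\lesssim h\|r_{\rm odd}\|_X$. The odd parts of the localized nonlinear terms obey the same bound in $L^1$.

Compare the Duhamel formulas again, now in $X$, for $t\ge h^{-2}$. Use Lemma 4(d) for the initial data and the terms in $\tilde w$. Use Lemma 4(a,c) and (3.3) for the differences of the cubic and phase terms. The remaining terms are $O(h^2)$ by (3.5) and Lemma 4(a), and their odd parts are $O(h^3\log^2h)$ by the preceding bounds. Thus
$$\|r-E^e\tilde w\|_X\lesssim h^{3/2},\qquad \|r_{\rm odd}-E^o\tilde w\|_X\lesssim h^{5/2}|\log h| .$$
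Writing $N_2$ also for the associated symmetric bilinear form, we get
$$\dot x_0=-2\langle\chi,N_2(E^e\tilde w,E^o\tilde w)\rangle+o(h^3)=h^3\operatorname{Re}\big[c_\delta\mathcal J+c_\delta'e^{-2i(t+\vartheta)}(ww_y)(\tau,0)\big]+o(h^3).$$
The constants may be evaluated at $h=0$. For $\tau\ge1$, the functions $\vartheta$, $w(\tau,0)$ and $w_y(\tau,0)$ are equicontinuous in $\tau$. The oscillating term therefore integrates to $o(h)$, which proves (3.4). ∎

### C. The Velocity of the Core

**Lemma 6.** *As $\delta\to0$, $\operatorname{Re}(c_\delta\mathcal J)=-\frac{48}5\operatorname{Im}\mathcal J+O(\delta|\mathcal J|)$.*

*Proof.* Set $h=0$, $\Psi=\alpha\psi^e+\alpha'\psi^o$ and $r_1=\Psi_1e^{-it}+\bar\Psi_2e^{it}$. Let brackets denote the time average of the terms bilinear in $\alpha,\alpha'$. Then $v=\operatorname{Re}(c_\delta\bar\alpha\alpha')$ is the unique number for which
$$\mathcal Lr_2+\langle N_2(r_1)\rangle+v\Phi'=0 \tag{3.6}$$
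has a localized odd solution $r_2$.

Let $j=\operatorname{Im}\bar AA_x$ and $f(n)=\beta n-\mu n^2$. The momentum law of (2.1) is
$$j_t+(\text{flux})_x=2\delta\big[f(|A|^2)j-\operatorname{Im}\bar A_xA_{xx}\big].$$
Expand it at $A=\Phi+r_1+r_2$, counting $r_2$ and $v$ as second order. At infinity $r_1$ is affine in $x$, so the flux has no bilinear term there. Consequently, pairing (3.6) with $i\Phi'$ gives a nonzero constant times $\delta$ times the equation
$$\int\big\langle f(|A|^2)j-\operatorname{Im}\bar A_xA_{xx}\big\rangle\,dx=0. \tag{3.7}$$
Replace this one scalar component of (3.6) by (3.7). The resulting linear system is smooth up to $\delta=0$.

At $\delta=0$, the other components determine $r_2$ in terms of $v$, modulo $Q'$. Put $j_\infty=\operatorname{Im}\bar\alpha\alpha'$. Mass conservation gives $\langle j\rangle=j_\infty+v\rho/2$.

By (2.3), the term quadratic in $r_1$ contributes $j_\infty(1-2\rho^2)$ to $\langle j\rangle$. Hence $\operatorname{Im}r_2=Q\phi$, with $\phi'=v/2+2j_\infty\rho$. Also by (2.3), the product of the first variations of $|A|^2$ and $j$ has average $j_\infty\rho$. With $\beta=\frac9{10}$ and $\mu=\frac12$,
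$$\int\langle fj\rangle=j_\infty\int\big(f(\rho)+\rho f'(\rho)\big)+\frac v2\int\rho f(\rho)=\frac85j_\infty+\frac v3,$$
$$\int\langle\operatorname{Im}\bar A_xA_{xx}\rangle=\int(3\rho^2-\rho)\phi'+4j_\infty\int\rho'^2=v+8j_\infty .$$
The coefficient of $v$ in (3.7) is $-\frac23$, so the system is invertible at $\delta=0$. Its solution is $v=-\frac{48}5j_\infty$. Smooth dependence on $\delta$ completes the proof. ∎

## IV. SNAKE SOLITONS USING THE ENVELOPE EQUATION

Constants in this section are independent of $\delta$. The arguments allow $O(\delta)$ changes in $\beta=\frac9{10}$, $\gamma$, $\Gamma$ and $\kappa$.

### A. Collective Coordinates

Near the solitons of the cubic Schrödinger equation, write
$$w=Q_p+\zeta,\qquad Q_p=aQ(a(y-Z))e^{i(\xi(y-Z)+\theta)},\qquad p=(a,Z,\xi,\theta),$$
with $\operatorname{Im}\int\bar\zeta\,\partial_pQ_p=0$. This decomposition is smooth in $L^2$. Let $W_p$ be $W$ conjugated by the symmetries taking $Q$ to $Q_p$. Put $z=W_p\zeta$, so that $\zeta=W_p^\sharp z$.

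In this section $Y=aZ$ and $\eta=\xi/\sqrt{\kappa\delta a}$. Define $s$ and $\varphi$ by
$$s^2=\rho(Y)-\eta^2,\qquad \sinh Y=\sqrt{s^{-2}-1}\,\sin\varphi,\qquad \eta\cosh Y=\sqrt{1-s^2}\,\cos\varphi .$$
Let $I=(a,s)$ and $I_*=(1,s_*)$, and set
$$\mathcal V=\{w:\ |I-I_*|<\varrho,\ \|z\|_2<\delta^{2/3}\}.$$

**Proposition 7.** *There are $\varrho,C_*>0$ such that, for small $\delta$ and $\tau_*=C_*/\delta$, every solution of (3.2) starting in $\mathcal V$ satisfies, on $[0,2\tau_*]$,*
$$\|\zeta\|_{L^\infty_\tau L^2_y}+\|\zeta\|_{L^4_\tau L^\infty_y}\lesssim\delta^{2/3},\qquad |I-I_*|\lesssim|I(0)-I_*|+\delta^{1/3}.$$
*At time $\tau_*$,*
$$\|z\|_2\le\tfrac12\delta^{2/3},\qquad |I-I_*|\le\tfrac12|I(0)-I_*|+C\delta^{1/3}. \tag{4.1}$$
*On intervals of length $O(\delta^{-1/2})$, $\varphi$ increases by $\int2\sqrt{\kappa\delta}\,a^{3/2}s\,d\tau+O(\delta^{1/3})$.*

The proof occupies this subsection and the next two. We again argue by continuity, assuming that $\|z\|_2\le2\delta^{2/3}$ and that $I$ stays in a fixed small neighborhood of $I_*$.

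Differentiate the orthogonality conditions. The Schrödinger terms linear in $\zeta$ cancel, because the linearized flow preserves the symplectic form. With $U=-2\gamma+\frac8{15}a^2$, we obtain
$$\begin{aligned}
\dot a&=\delta a\,(U-\Gamma a\rho(Y)), &\dot Z&=2\xi+\delta\Gamma Y\rho(Y),\\
\dot\xi&=\kappa\delta a^2\rho'(Y)-\tfrac43\delta a^2\xi, &\dot\theta&=a^2+O(\delta),
\end{aligned}\tag{4.2}$$
each with an error $O(\delta^2+\delta\|\zeta\|_\infty+\|\zeta\|_\infty^2)$.

### B. Decay of the Radiation

Write (3.2) as the cubic Schrödinger equation plus $\delta P(w)$. Let $\dot p_0=(0,2\xi,0,a^2+\xi^2)$ be the unperturbed rate of change of $p$. Lemma 2 gives
$$z_\tau=dz_{yy}-\delta\gamma z+Bz+\delta W_pP(Q_p)+F_0,\qquad B=\big((\dot p-\dot p_0)\cdot\partial_pW_p\big)W_p^\sharp .$$
The term $F_0$ contains $\delta[W_p,\partial^2]\zeta$, the other localized linear terms, which also carry a factor $\delta$, and the nonlinear terms. Its norm in the space $\mathcal M$ of finite measures is $O(\delta\|\zeta\|_\infty+\|\zeta\|_\infty^2)$. For the cubic term we used $\|\zeta\|_2^2\lesssim\delta$.

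The source $W_pP(Q_p)$ is $e^{i\theta}$ times a $C^1$ function of $(a,Z,\xi)$ with values in $\mathcal M$. We remove it by setting
$$z_1=\delta(ia^2-d\partial^2)^{-1}W_pP(Q_p),\qquad \tilde z=z-z_1,\qquad n=\delta+\|\tilde z\|_\infty .$$
The resolvent here has a uniformly bounded, exponentially decaying kernel. So $z_1=O(\delta)$ in $L^1\cap L^\infty$, and $\|\zeta\|_\infty\lesssim n$. By (4.2), $\partial_\tau z_1-ia^2z_1=O(\delta^{3/2}+\delta n^2)$ in $L^1$. Therefore
$$\tilde z_\tau=d\tilde z_{yy}-\delta\gamma\tilde z+B\tilde z+F,\qquad \|F\|_{\mathcal M}\lesssim\delta^{3/2}+\delta n+n^2 .$$

The operator $B$ has norm $O(\delta+n^2)$ on $L^2$. Moreover, $W_pW_p^*-I$ and $W_p^\sharp-W_p^*$ are localized. Differentiating the first in $p$ shows that $B+B^*$ maps $L^\infty$ to $L^1$ with norm $O(\delta+n^2)$.

The kernel of $e^{\tau d\partial^2}$ is bounded by $\tau^{-1/2}$, uniformly in $\delta$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give the Strichartz estimate
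$$\|\tilde z\|_{L^4L^\infty}\lesssim\|\tilde z(0)\|_2+\|B\tilde z\|_{L^1L^2}+\|F\|_{L^{4/3}\mathcal M}.$$
On an interval of length at most $2\tau_*$, Hölder's inequality turns this into
$$\|n\|_{L^4}\lesssim\delta^{2/3}+\delta^{1/2}\|n\|_{L^4}+\delta^{-1/4}\|n\|_{L^4}^2 .$$
By continuity, $\|n\|_{L^4}\lesssim\delta^{2/3}$. Hence
$$\int n\lesssim\delta^{-1/12},\qquad \int n^2\lesssim\delta^{5/6},\qquad \int n^3\lesssim\delta^{7/4},\qquad \int n^4\lesssim\delta^{8/3}. \tag{4.3}$$
The $L^2$ identity now gives
$$\|\tilde z(\tau)\|_2^2\le e^{-2\delta\gamma\tau}\|\tilde z(0)\|_2^2+C\!\int\!\big(\delta^{3/2}n+\delta n^2+n^3+n^4\big)\le e^{-2\delta\gamma\tau}\|\tilde z(0)\|_2^2+C\delta^{17/12}.$$
Since $17/12>4/3$, this improves the assumed bound on $z$. It also proves the first inequality in (4.1), provided $e^{-\gamma C_*}\le\frac14$.

### C. The Averaged System

In the variables $Y$ and $\eta$, with $\rho=\rho(Y)$, equations (4.2) become
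$$\dot Y=2\sqrt{\kappa\delta}\,a^{3/2}\eta+\delta UY,\qquad \dot\eta=\sqrt{\kappa\delta}\,a^{3/2}\rho'-\delta\eta\big[\tfrac43a^2+\tfrac12(U-\Gamma a\rho)\big].$$
It follows that
$$\frac{d(s^2)}{d\tau}=\delta\big[UY\rho'+\eta^2(\tfrac83a^2+U-\Gamma a\rho)\big],\qquad \dot\varphi=2\sqrt{\kappa\delta}\,a^{3/2}s+O(\delta).$$
By (4.3), the omitted errors in these equations and in $\dot a$ are $O(\delta^{1/3})$ in $L^1(0,2\tau_*)$. This proves the assertion about $\varphi$.

Since $\rho=[1+(s^{-2}-1)\sin^2\varphi]^{-1}$, the averages over $\varphi$ are
$$\langle\rho\rangle=s,\qquad \langle\rho^2\rangle=\tfrac12s(1+s^2),\qquad \langle\eta^2\rangle=s(1-s),\qquad \langle Y\rho'\rangle=-2\langle\eta^2\rangle .$$
The last identity comes from averaging the derivative of $Y\eta$ along the leading-order flow. In the slow time $\delta\tau$, the averaged system is
$$\begin{aligned}
a'&=a\big(-2\gamma+\tfrac8{15}a^2-\Gamma as\big),\\
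s'&=\tfrac12(1-s)\big(2\gamma+\tfrac{32}{15}a^2-\tfrac12\Gamma a(1+s)\big).
\end{aligned}\tag{4.4}$$

To justify it, write $\dot I=\delta f(I,\varphi)$ plus errors. Choose a periodic $g$ with $\partial_\varphi g=(f-\langle f\rangle)/(2\sqrt\kappa\,a^{3/2}s)$. Then $I-\sqrt\delta\,g$ has derivative $\delta\langle f\rangle(I)$, up to an error $O(\delta^{1/3})$ in $L^1$. By Gronwall's inequality, $I$ stays within $O(\delta^{1/3})$ of a solution of (4.4) on $[0,2\tau_*]$.

By (2.2), $I_*$ is a fixed point of (4.4). Its Jacobian is
$$\Gamma\begin{pmatrix}\dfrac{1-2s_*}5&-1\\[2mm]\dfrac{(1-s_*)(3+19s_*)}{20}&-\dfrac{1-s_*}4\end{pmatrix},$$
with characteristic polynomial
$$\lambda^2+\tfrac4{15}\lambda+\tfrac1{20}\Gamma^2(1-s_*)(2+21s_*).$$
Both coefficients are positive, so $I_*$ is exponentially stable. Choose $C_*$ large and then $\varrho$ small. This keeps $I$ in the assumed neighborhood and gives the remaining estimates of Proposition 7. ∎

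### D. The Current through the Defect

**Lemma 8.** *In Proposition 7, suppose $|I(0)-I_*|\lesssim\delta^{1/3}$. On any interval $[\tau',\tau'']\subset[1,2\tau_*]$ of length $O(\delta^{-1/2})$,*
$$\delta\int|\mathcal J|\lesssim\delta^{5/12},\qquad \int\operatorname{Im}\mathcal J=\tfrac12\big[\tanh Y\big]_{\tau'}^{\tau''}+O(\delta^{1/3}).$$

*Proof.* We have $\zeta_\tau=d\zeta_{yy}+F_1+F_2\delta_D$, with $\|F_1\|_2\lesssim\delta^{2/3}+n^2$. The last source produces an even function, so it does not affect $\zeta_y(\tau,0)$.

The derivative of the kernel of $e^{\tau d\partial^2}$ has $L^2$ norm $O((\delta\tau)^{-3/4})$. Duhamel's formula over one time unit, together with (4.3), gives $\|w_y(\cdot,0)\|_{L^2(\tau',\tau'')}\lesssim\delta^{-1/3}$. Also $\|w(\cdot,0)\|_{L^2(\tau',\tau'')}\lesssim\delta^{-1/4}$. The first claim follows.

For the second claim, use
$$\frac d{d\tau}\int\operatorname{sgn}(y)|w|^2=4\operatorname{Im}\mathcal J-4\delta\operatorname{Re}\mathcal J+O\big(\delta(\|w_y\|_2^2+1+n^2)\big).$$
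The integral on the left is $2\tanh Y+O(\delta^{1/3})$. The total mass is $2+O(\delta^{1/3})$, so its balance law gives $\delta\int\|w_y\|_2^2\,d\tau\lesssim\delta^{1/3}$. Integration completes the proof. ∎

## V. SNAKE SOLITONS USING THE PDE

### A. Proof of Theorem 1

*Trapping.* Fix $\delta$ as in Lemma 3 and Proposition 7, and take $\tau_1=2\tau_*$ in Proposition 5. Write $\hat r(y)=h^{-1}r(y/h)$. Let $\mathcal U$ consist of all translates and phase rotations of the $H^1$ functions $\Phi+r$ with
$$\Pi r=r,\qquad \|r\|_\infty<K_0h,\qquad \hat r\in\mathcal V .$$
This set is open, by the implicit function theorem for the phase and position.

It is also nonempty. Take $r=\Pi[hQ_p(h\,\cdot)]$ with $I=I_*$. The projection changes $\hat r$ by only $O_\delta(h^{1/2})$ in $L^2$, so $\Phi+r\in\mathcal U$ for large $K_0$ and small $h$.

By (3.3), on $1\le\tau\le2\tau_*$ the function $\hat r$ is within $O_\delta(h^{1/2})$ in $L^2$ of a phase rotation of $w$. For small $h$, (4.1) and the $L^\infty$ bound show that the solution returns to $\mathcal U$ at time $\tau_*/h^2$. The argument can be repeated indefinitely. Iterating (4.1), the coordinates of $\hat r$ satisfy
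$$|I-I_*|\lesssim\delta^{1/3},\qquad \|\hat r-Q_p\|_2\lesssim\delta^{2/3} \tag{5.1}$$
for all large times.

*The swing.* Let $\varphi(t)$ be the angle coordinate of $\hat r$. Successive intervals $[1,2\tau_*]$ overlap, so each late swing lies within one of them. Proposition 7 and (5.1) give statements 1 and 2. Equation (3.4) and Lemmas 6 and 8 give statement 3.

*The center of mass.* Put
$$\hat A(\tau,y)=h^{-1}A(x_0+y/h,\tau/h^2),\qquad \omega=(|y|^{1/2}-\delta^{-1/2})_+,\qquad H=\|\omega\hat A\|_2^2 .$$
Then $\omega'^2\le\delta/4$ and $|\omega\omega'|\le\frac12$. By (5.1), the mass of $\hat A$ on the support of $\omega$ is $O(\delta^{4/3})$. The frame moves with scaled velocity $O_\delta(h)$.

The weighted mass identity, justified by truncating $\omega$, gives
$$\dot H\le-2\delta\gamma H-\delta\|\omega\hat A_y\|_2^2+C\delta^{-1}\|\omega'\hat A\|_2^2+C\delta^{7/3}\|\omega\hat A\|_\infty^2+O_\delta(h).$$
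Sobolev's inequality absorbs the $L^\infty$ term. We are left with $\dot H\le-\delta\gamma H+C\delta^{4/3}$, so $H\lesssim\delta^{1/3}$ eventually.

Splitting the integral at $|y|=4/\delta$ gives $\int|y||\hat r-Q_p|^2\lesssim\delta^{1/3}$. Therefore
$$\int x|r|^2dx=\int y|\hat r|^2dy=2Y+O(\delta^{1/3}).$$
The core is even, the cross term is $O_\delta(h)$, and the total mass is $2+O(\delta)$. Statement 4 follows.

*Openness in the coefficients.* The estimates remain uniform if $\delta$ and the right-hand sides of (2.7) change by relative errors $O(h)$. One uses the exact coefficients in (3.2), which Section IV permits. Since $m_0$ is continuous, this gives an open set of $(\delta,\sigma,\mu,\nu)$.

There are three further scalings, of $x$, $t$ and $A$. Two of them change $c_1$ and $c_3$. The third maps $(\sigma,\mu,\nu)$ to $(l\sigma,\mu/l,\nu/l)$ and fixes $\beta$. By (2.4), it is transversal to the graph of $\beta$.

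The rescaled family thus contains a neighborhood in $\mathbb R^7$. If this neighborhood is small enough, the scaling factors are absorbed in the error terms. ∎

### B. Effects of the Parameters

Eliminating $\gamma$, $\Gamma$ and $\kappa$ from (2.2) and (2.7) gives
$$(1-7s_*)(1+3s_*)=\frac{320\,b_1|\epsilon|}{3(\operatorname{Re}m_0)^2},\qquad h=\frac{3(1+3s_*)|\operatorname{Re}m_0|}{16\,b_1},\qquad \Omega=s_*\sqrt{2h^3\operatorname{Im}m_0}.$$
By (2.6), $b_5$ and $c_5$ control the real and imaginary parts of $m_0$. Within the regime of the theorem, the leading-order trends are as follows.

(i) Increasing the linear loss $|\epsilon|$ widens the swing of the center of mass, lowers the pedestal and lengthens the period.

(ii) Increasing the defect loss $|\operatorname{Re}m_0|$ narrows that swing and shortens the period.

(iii) Increasing the defect attraction $\operatorname{Im}m_0$ shortens the period and leaves the amplitudes unchanged.

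The restriction $s_*<1/7$ is exactly the condition $\epsilon<0$. The snake thus has a finite amplitude of swing whenever its background is stable. Its core and pedestal rotate in phase at rates of order $1$ and $h^2$, so a fast beating accompanies the slow swing.

## VI. CONCLUSION

We have proved that the CCQGLE supports snaking that is stable under perturbations of both the initial data and all seven coefficients. The collective coordinates are derived from the PDE, and their description remains valid for all time. The waveform, period and amplitudes are explicit.

The theorem has two limits. It concerns weak dissipation and a low pedestal, with thresholds we have not quantified, so it does not cover the particular coefficients simulated in [4]. It also controls each swing only up to a relative error $O(\delta^{1/3})$. It neither asserts exact quasiperiodicity nor excludes a drift within that error. Natural next steps are to determine the attractor inside $\mathcal U$ and to follow it to larger pedestals.
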